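\documentclass[aps,prl,groupedaddress,preprint,showkeys]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Origin of the two flat transverse branches in compressed liquids: exact bounds from single-particle dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We report an analytical study of the transverse current spectra of a classical liquid with arbitrary many-body forces. Simulations of compressed Si and other metals show two flat transverse branches at the peak frequencies of the velocity autocorrelation spectrum $Z(\omega)$. We derive this coincidence from Newton's equations, with explicit errors and without a closure approximation. The interatomic part of the current spectra is square-summable over wave vectors, with a bound set by the height of the pair distribution function and by the atomic displacements. When the displacements are small, every sufficiently pronounced maximum of $Z(\omega)$ therefore reappears in the transverse spectrum at all but a bounded density of wave vectors. For atoms with an excluded volume we obtain a transverse sum rule weighted mainly in the second pseudo-Brillouin zone. It implies that two narrow peaks of $Z(\omega)$ force two transverse maxima at the same wave vector, with intensities fixed by a static lever rule. These are sufficient conditions; for Si at 1150~K the thermal errors are too large for them alone to certify the doublet.
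\end{abstract}

\maketitle

\section{Introduction}

Compression brings out features of atomic motion in liquids that are hidden at ambient pressure. One of the least expected is a second, high-frequency peak of the transverse current spectrum $C^T(k,\omega)$. It was found in {\it ab initio} simulations of Li \cite{Bry15} and later of Pb, Al, Na and In \cite{Bry19,Jak19,Bry20}. It appears for $k>k_p/2$, where $k_p$ is the position of the main maximum of the structure factor, and it has almost no dispersion.

Liquid Si was studied by Demchuk, Bryk and Seitsonen \cite{Dem20} at 1150~K between 10.2 and 24.3 GPa. They found two nearly flat transverse branches in the second pseudo-Brillouin zone. At the highest pressures the spectrum $Z(\omega)$ of the velocity autocorrelation function (VACF) had two peaks at practically the same frequencies. They left the origin of the upper branch open and pointed to non-local coupling of longitudinal (L) and transverse (T) modes as a possible route.

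Existing explanations rest on fits or on approximations. Wax and Jakse \cite{Wax23} confirmed the coincidence for Na and Al, followed the upper peak in Na to about $3k_p$, and suggested that the self part of the current correlation is responsible. Guarini et al.\ \cite{Gua23} traced the second transverse component in Au to single-particle motion by analyzing simulated spectra. Mode-coupling calculations \cite{Rio17} and the velocity-field theory \cite{Gas78,Sey23} connect single-particle and collective spectra by factorizing higher correlations. For polycrystals a related idea is the incoherent approximation \cite{Osk67}. None of these approaches bounds the interatomic part of $C^T(k,\omega)$, which could remove or displace a peak of the self part. Averaging over $k$ does not settle the matter, because one dispersing line can also give a two-peak average.

Our task is to supply such bounds and to prove, under explicit conditions on single-particle and static quantities, that both peaks occur at individual wave vectors. The next section defines the model. The third section treats static, single-particle and collective properties in turn and then discusses Si. The last section gives our conclusions.

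\section{Model and correlation functions}

We consider $N$ identical classical atoms of mass $m$ in a periodic cubic box of volume $V$, with $n=N/V$. They obey Newton's equations, and averages are canonical. The potential energy $U$ is any smooth function that is invariant under permutations, translations and the point group of the box. Pair additivity is not assumed. The velocities are Gaussian, independent of each other and of the positions, with variance $v_0^2=k_BT/m$ per component. The pair distribution function is defined by $\langle\sum_{j\ne i}\delta({\bf r}-{\bf r}_i+{\bf r}_j)\rangle=ng({\bf r})$, and $g_m$ is its maximum.

For nonzero wave vectors allowed by the box, put ${\bf J}({\bf k},t)=\sum_i{\bf v}_i(t)e^{i{\bf k}\cdot{\bf r}_i(t)}$ and
\begin{equation}
F({\bf k},t)=\frac{\langle{\bf J}({\bf k},t)\otimes{\bf J}(-{\bf k},0)\rangle}{Nv_0^2},\qquad
\psi(t)=\frac{\langle{\bf v}_i(t)\cdot{\bf v}_i(0)\rangle}{3v_0^2}.
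\end{equation}
The L and T parts of a matrix $F$ are $F^L=\hat{\bf k}\cdot F\hat{\bf k}$ and $F^T=\frac12{\rm tr}\,PF$, where $P=1-\hat{\bf k}\otimes\hat{\bf k}$. With $\|F\|^2$ the sum of the squared moduli of the entries,
\begin{equation}
|F^L|^2+2|F^T|^2\le\|F\|^2 .\label{proj}
\end{equation}
We write $F=F_s+F_d$, where the self part $F_s$ contains the terms in which both currents refer to the same atom.

The functions $F^{L/T}$ and $\psi$ are real and even in time. Their spectra $C^{L/T}({\bf k},\omega)$ and $Z(\omega)$ are even probability distributions on the frequency axis. Averages over them are written $\langle f\rangle_{L/T,{\bf k}}$ and $\langle f\rangle_Z$. We use the moments
$$
\omega_T^2({\bf k})=\langle\omega^2\rangle_{T,{\bf k}},\qquad
\omega_E^2=\langle\omega^2\rangle_Z,\qquad M_4=\langle\omega^4\rangle_Z ,
$$
which are assumed finite. A sphere of radius $K$ contains about $N(K/k_D)^3$ wave vectors, where $k_D=(6\pi^2n)^{1/3}$. By the second pseudo-Brillouin zone we mean $k_p/2<k<3k_p/2$.

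\section{Results and discussion}

We begin with a static inequality. It says that the motion of one atom can be correlated only to a limited total extent with the independent initial velocities of the others. Variables without a time argument are taken at $t=0$.

\medskip\noindent{\bf Lemma.} {\it Attach to each atom a vector or tensor $a_i$ that depends arbitrarily on all initial positions and velocities. Put $\langle|a|^2\rangle=N^{-1}\sum_i\langle|a_i|^2\rangle$ and
$$
G[a]({\bf k})=\frac1{Nv_0^2}\sum_{i\ne j}\langle a_i\otimes{\bf v}_j\,e^{i{\bf k}\cdot({\bf r}_i-{\bf r}_j)}\rangle .
$$
Then}
\begin{equation}
\sum_{\bf k}\|G[a]({\bf k})\|^2\le Ng_m\langle|a|^2\rangle/v_0^2 .\label{bessel}
\end{equation}

\noindent{\it Proof.} Take a finite set of wave vectors and let $\Sigma$ be the sum of $\|G\|^2$ over it. On the same set form $X({\bf r})=\sum_{\bf k}G({\bf k})^*e^{i{\bf k}\cdot{\bf r}}$, where the star is complex conjugation. Let $Y_i=\sum_{j\ne i}X({\bf r}_i-{\bf r}_j){\bf v}_j$. Then $\Sigma=(Nv_0^2)^{-1}\sum_i\langle a_i\cdot Y_i\rangle$. Averaging over the velocities removes the cross terms in $|Y_i|^2$, so Parseval's identity gives
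$$
\langle|Y_i|^2\rangle=v_0^2n\int g({\bf r})\|X({\bf r})\|^2d{\bf r}\le v_0^2Ng_m\Sigma .
$$
By the Cauchy--Schwarz inequality, $\Sigma^2\le Ng_m\Sigma\langle|a|^2\rangle/v_0^2$. The finite set was arbitrary. $\square$
\medskip

A first consequence concerns the second moment. With $H_{ij}=\partial^2U/\partial{\bf r}_i\partial{\bf r}_j$, the standard expression \cite{Han} is
$$
\omega_T^2({\bf k})=k^2v_0^2+\omega_E^2+\frac1{2Nm}\sum_{i\ne j}\langle{\rm tr}(PH_{ij})\,e^{i{\bf k}\cdot({\bf r}_i-{\bf r}_j)}\rangle .
$$
Since $m\ddot{\bf v}_i=-\sum_jH_{ij}{\bf v}_j$ and $G[{\bf v}]=0$, the last term is $G^T[a]$ for $a=-\ddot{\bf v}-\omega_E^2{\bf v}$. This variable has $\langle|a|^2\rangle=3v_0^2(M_4-\omega_E^4)$. Equations (\ref{proj}) and (\ref{bessel}) give
\begin{equation}
\frac1N\sum_{\bf k}\left[\omega_T^2({\bf k})-k^2v_0^2-\omega_E^2\right]^2\le\frac32\,g_m(M_4-\omega_E^4).\label{static}
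\end{equation}
Thus the dispersion of the transverse second moment is limited by the spread of $Z(\omega)$, at any temperature.

Single-particle dynamics enters through the displacement $\boldsymbol\Delta(t)=\int_0^t{\bf v}\,dt'$ and the moments
\begin{equation}
\mu_l^2(t)=\frac{\langle|{\bf v}(t)|^2|\boldsymbol\Delta(t)|^{2l}\rangle}{3v_0^2},\qquad
R(K,t)=\sum_{l\ge1}\frac{K^l\mu_l(t)}{l!}.
\end{equation}
By time reversal, ${\bf v}(t)$ may be replaced here by ${\bf v}(0)$. H\"older's inequality and the Maxwell distribution give $\mu_l^2\le\frac13(2l+3)!!\,(v_0t)^{2l}$. Hence the series always converges, and $\mu_1^2\le5v_0^2t^2$.

Cubic symmetry gives $\langle{\bf v}(t)\otimes{\bf v}(0)\rangle=v_0^2\psi(t)1$, so
$$
F_s^T-\psi=\frac{1}{2v_0^2}\langle{\bf v}(t)\cdot P{\bf v}(0)\,(\cos{\bf k}\cdot\boldsymbol\Delta-1)\rangle .
$$
We use $1-\cos x\le x^2/2$, the Cauchy--Schwarz inequality, and $\langle|{\bf v}|^2({\bf k}\cdot\boldsymbol\Delta)^2\rangle=k^2v_0^2\mu_1^2$, which again follows from cubic symmetry. The result is
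\begin{equation}
|F_s^T({\bf k},t)-\psi(t)|\le k^2\mu_1^2(t)/4 .\label{self}
\end{equation}

We turn to collective dynamics. Probe the spectra with a filter $f(\omega)=\int e^{i\omega t}\varphi(dt)$, where $\varphi$ is a real, even, finite measure. The interatomic contribution to $\langle f\rangle_{L/T,{\bf k}}$ is $c^{L/T}_{\bf k}=\int F_d^{L/T}({\bf k},t)\varphi(dt)$.

\medskip\noindent{\bf Theorem 1.} {\it For every such filter and every $K$,}
\begin{gather}
\left|\langle f\rangle_{T,{\bf k}}-\langle f\rangle_Z-c^T_{\bf k}\right|\le\frac{k^2}4\int\mu_1^2(t)\,|\varphi|(dt),\label{t1a}\\
\frac1N\sum_{k\le K}\left[(c^L_{\bf k})^2+2(c^T_{\bf k})^2\right]\le3g_m\left[\sqrt{\langle f^2\rangle_Z-\langle f\rangle_Z^2}+\int R(K,t)\,|\varphi|(dt)\right]^2.\label{t1b}
\end{gather}

\noindent{\it Proof.} Equation (\ref{t1a}) follows from (\ref{self}). Next write ${\bf r}_i(t)={\bf r}_i+\boldsymbol\Delta_i(t)$ and expand the phase factor:
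$$
F_d({\bf k},t)=\sum_{l\ge0}\frac{i^l}{l!}\,{\bf k}^{\otimes l}\cdot G[\boldsymbol\Delta^{\otimes l}\otimes{\bf v}(t)]({\bf k}).
$$
The bound on $\mu_l$ justifies averaging term by term. Use the norm $(\sum_{k\le K}\|\cdot\|^2)^{1/2}$. By the Lemma, a term with $l\ge1$ has norm at most $(3Ng_m)^{1/2}K^l\mu_l/l!$.

Integrating the $l=0$ term against $\varphi$ gives $G[{\bf v}^f]$, where ${\bf v}^f=\int{\bf v}(t)\varphi(dt)$. Because $G[{\bf v}]=0$, we may replace ${\bf v}^f$ by ${\bf v}^f-\langle f\rangle_Z{\bf v}$. The mean square of this variable is $3v_0^2(\langle f^2\rangle_Z-\langle f\rangle_Z^2)$. The Lemma, the triangle inequality and (\ref{proj}) now give (\ref{t1b}). $\square$
\medskip

Theorem 1 controls the whole line shape. Compute both spectra with the time window $W(t)=\max(0,1-|t|/\tau)$ and call them $C^T_\tau$ and $Z_\tau$. Let $\bar\mu$ and $\bar R$ be the maxima of $\mu_1(t)$ and $R(K,t)$ for $|t|\le\tau$.

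\medskip\noindent{\bf Corollary.} {\it For every $\delta>0$, all wave vectors with $k\le K$, apart from at most $3Ng_m(1+\bar R)^2/2\delta^2$ of them, satisfy
\begin{equation}
\max_\omega|C^T_\tau({\bf k},\omega)-Z_\tau(\omega)|\le E,\qquad E=\frac\tau{2\pi}\left(\delta+\frac{K^2\bar\mu^2}4\right).\label{shape}
\end{equation}
Suppose that $Z_\tau$, somewhere in an interval, exceeds its values at both ends by more than $2E$. Then $C^T_\tau$ has a local maximum in that interval at each of these wave vectors.}
\medskip

\noindent{\it Proof.} By (\ref{self}), the left side of (\ref{shape}) is at most $(\tau/2\pi)(e_{\bf k}+K^2\bar\mu^2/4)$, where $e_{\bf k}=\tau^{-1}\int W|F_d^T|\,dt$. Apply (\ref{t1b}) to $f=\cos\omega t$ and average over $t$ with the weight $W/\tau$. This gives $\sum_{k\le K}e_{\bf k}^2\le\frac32Ng_m(1+\bar R)^2$, which limits the number of wave vectors with $e_{\bf k}>\delta$. At the others, (\ref{shape}) makes an interior value of $C^T_\tau$ larger than both end values. $\square$
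\medskip

The interval does not depend on ${\bf k}$, so the branch is flat to within its length. The peaks may have any number and width. The exceptional fraction of wave vectors is at most about $\frac32g_m(1+\bar R)^2\delta^{-2}(k_D/K)^3$. For a typical ratio $k_p/k_D\approx1.7$, the first pseudo-Brillouin zone contains only $0.6N$ wave vectors. The bound allows interatomic correlations to reshape the spectrum throughout that zone, but it restricts them more and more as further zones are included.

A sharper statement about the second zone follows from excluded volume. From now on suppose that two atoms never come closer than $\sigma$, which is less than half the box length. We combine the velocity field of Ref.~\cite{Gas78} with the compact-support method for separated Fourier sums \cite{Ing36}, using a divergence-free profile as in interpolation theory \cite{Nar94}.

Choose a Lipschitz radial field ${\bf b}({\bf x})=b(x)\hat{\bf x}$ that vanishes for $x\ge\sigma/2$ and has $\int b^2d{\bf x}=1$. Its Fourier transform is $i\hat{\bf k}\beta(k)$, where $\beta(k)=4\pi\int b(x)j_1(kx)x^2dx$ and $j_1$ is the spherical Bessel function. Define the weights $w_{\bf k}=\beta^2(k)/V$. Parseval's identity gives
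$$
\sum_{\bf k}w_{\bf k}=1,\qquad\sum_{\bf k}w_{\bf k}k^2=\kappa^2\equiv\int\|\nabla{\bf b}\|^2d{\bf x}.
$$

\medskip\noindent{\bf Theorem 2.} {\it The transverse correlations alone reproduce the VACF, in the sense that
\begin{gather}
\Big|\sum_{\bf k}w_{\bf k}F^T({\bf k},t)-\psi(t)\Big|\le\epsilon(t)\equiv\min\left[2,\tfrac25\kappa^2\mu_1^2(t)\right],\label{t2a}\\
\sum_{\bf k}w_{\bf k}\,\omega_T^2({\bf k})=\omega_E^2+\kappa^2v_0^2 .\label{t2b}
\end{gather}
If ${\bf b}$ is smooth, the interatomic part cancels exactly from every finite frequency moment of $\sum_{\bf k}w_{\bf k}C^T({\bf k},\omega)$.}
\medskip

\noindent{\it Proof.} For a vector ${\bf e}$ put ${\bf u}_{\bf e}({\bf x})=\sqrt{3/2}\;{\bf b}({\bf x})\times{\bf e}$. This field is odd in ${\bf x}$. Angular integration in Fourier space gives
\begin{equation}
\int{\bf u}_{\bf e}\cdot{\bf u}_{{\bf e}'}\,d{\bf x}={\bf e}\cdot{\bf e}',\qquad
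\int|({\bf d}\cdot\nabla){\bf u}_{\bf e}|^2d{\bf x}=\frac{\kappa^2}5\left[2d^2e^2-({\bf d}\cdot{\bf e})^2\right].\label{ang}
\end{equation}
Let ${\bf u}({\bf x},t)=\sum_i{\bf u}_{{\bf v}_i(t)}({\bf x}-{\bf r}_i(t))$. The $i$th term is supported in the ball $B_i(t)$ of radius $\sigma/2$ around atom $i$. At equal times these balls are disjoint. The Fourier coefficients of ${\bf u}$ are $i\sqrt{3/2}\,\beta\,\hat{\bf k}\times{\bf J}$, so
\begin{equation}
\sum_{\bf k}w_{\bf k}F^T({\bf k},t)=\frac1{3Nv_0^2}\Big\langle\int{\bf u}({\bf x},t)\cdot{\bf u}({\bf x},0)\,d{\bf x}\Big\rangle .\label{pars}
\end{equation}

Define a symmetric non-negative matrix $A(\boldsymbol\Delta)$ by
$$
{\bf e}\cdot A{\bf e}=\frac12\int|{\bf u}_{\bf e}({\bf x}-\boldsymbol\Delta)-{\bf u}_{\bf e}({\bf x})|^2d{\bf x}.
$$
By (\ref{ang}), $A\le\kappa^2\Delta^2/5$. The reflection ${\bf x}\to\boldsymbol\Delta-{\bf x}$ preserves the integrand and exchanges the original and shifted balls. This has two consequences. First, the overlap of ${\bf u}_{{\bf e}'}({\bf x}-\boldsymbol\Delta)$ with ${\bf u}_{\bf e}({\bf x})$ is symmetric in ${\bf e}$ and ${\bf e}'$, and so equals ${\bf e}'\cdot(1-A){\bf e}$. Second, the integral of $|{\bf u}_{\bf e}|^2$ over the part of the original ball outside the shifted ball is at most ${\bf e}\cdot A{\bf e}$.

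Put $A_i=A(\boldsymbol\Delta_i(t))$ and $I_s=\sum_i{\bf v}_i(s)\cdot A_i{\bf v}_i(s)$ for $s=0,t$. The same-atom terms in the integral (\ref{pars}) differ from $\sum_i{\bf v}_i(t)\cdot{\bf v}_i(0)$ by at most $\sqrt{I_0I_t}$.

The other terms make up the integral over the union $O$ of the sets $B_i(t)\cap B_j(0)$ with $i\ne j$. Each such set lies outside $B_j(t)$ and outside $B_i(0)$. The second consequence above therefore gives $\int_O|{\bf u}({\bf x},s)|^2d{\bf x}\le I_s$, and these terms also contribute at most $\sqrt{I_0I_t}$. Since $\langle I_s\rangle\le3Nv_0^2\kappa^2\mu_1^2/5$, and normalized correlations have modulus at most one, (\ref{t2a}) follows.

By (\ref{pars}), the weighted moment of order $2l$ is $\langle\int|\partial_t^l{\bf u}|^2d{\bf x}\rangle/3Nv_0^2$. Different atoms have disjoint supports, which proves the cancellation. For $l=1$ an atom contributes ${\bf u}_{\dot{\bf v}}-({\bf v}\cdot\nabla){\bf u}_{\bf v}$. These two terms have opposite parity, so by (\ref{ang}) the squared norm is $|\dot{\bf v}|^2+\kappa^2|{\bf v}|^4/5$. With $\langle|{\bf v}|^4\rangle=15v_0^4$ we obtain (\ref{t2b}). $\square$
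\medskip

We now choose $b\propto j_1(\kappa x)$ with $\kappa=2\chi_1/\sigma$, where $\chi_1=4.4934$ is the first positive zero of $j_1$. In a large box the weights have the density
\begin{equation}
\frac{4\chi_1^2}\pi\,\frac{\chi^2j_1^2(\chi)}{(\chi^2-\chi_1^2)^2}\,d\chi,\qquad\chi=\frac{k\sigma}2 .
\end{equation}
For a typical value $k_p\sigma=6$, about 1\% of the weight lies in the first zone and about 60\% in the second. The maximum of $\beta^2$ is reached near $\chi=3$ and is about $0.0605\sigma^3$. Hence
\begin{equation}
\theta\equiv\tfrac32g_mN\max_{\bf k}w_{\bf k}\le0.091\,n\sigma^3g_m .
\end{equation}

Fix two frequencies $0\le\omega_1<\omega_2$, to be thought of as the peaks of $Z(\omega)$. Put $h=(\omega_2-\omega_1)/2$, $\omega_m=\omega_1+h$ and $\Omega^2=\omega_2^2-\omega_1^2$. The squared distance from the nearer peak is $q(\omega)=\min_j(|\omega|-\omega_j)^2$. Let
$$
s_Z^2=\langle q\rangle_Z,\qquad s_{\bf k}^2=\langle q\rangle_{T,{\bf k}},
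$$
and let $p_{\bf k}$ be the transverse intensity at $|\omega|>\omega_m$. Thus $s_Z$ measures the width of the VACF peaks, while $s_{\bf k}$ includes both the width and the shift of the transverse peaks. Define
\begin{gather}
\gamma=\frac2\pi\int_0^\infty\frac{\epsilon(t)}{t^2}\,dt,\qquad S^2=s_Z^2+\kappa^2v_0^2+2\omega_2\gamma,\\
\Pi=\frac{(\omega_E^2-\omega_1^2)(\omega_2^2-\omega_E^2)-\theta(M_4-\omega_E^4)}{\Omega^4}-\frac{2S(\omega_2+S)}{\Omega^2}.
\end{gather}
Neither $S$ nor $\Pi$ involves a collective time correlation function.

To speak of maxima we take the spectra to be continuous. This can be ensured by convolving all of them with the same narrow Gaussian. The convolution preserves (\ref{static}), (\ref{t2a}) and (\ref{t2b}), which are the only inputs below.

\medskip\noindent{\bf Theorem 3.} {\it The transverse spectra obey
\begin{gather}
\Big|\sum_{\bf k}w_{\bf k}s_{\bf k}^2-s_Z^2-\kappa^2v_0^2\Big|\le2\omega_2\gamma,\label{width}\\
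\Big|\omega_T({\bf k})-\sqrt{(1-p_{\bf k})\omega_1^2+p_{\bf k}\omega_2^2}\Big|\le s_{\bf k}.\label{lever}
\end{gather}
For $0<y\le h$, consider the wave vectors at which $C^T({\bf k},\omega)$ has one local maximum within $y$ of $\omega_1$ and another within $y$ of $\omega_2$. They include every ${\bf k}$ with $4s_{\bf k}^2<y^2\min(p_{\bf k},1-p_{\bf k})$, and their total weight is at least}
\begin{equation}
4\Pi-8S/y .\label{doublet}
\end{equation}

\noindent{\it Proof.} An even spectrum with time correlation function $\Phi$ satisfies
\begin{gather*}
\langle q\rangle=\langle\omega^2\rangle+\omega_1^2+4h\omega_m-2\omega_1\langle|\omega|\rangle-4h\langle|\omega-\omega_m|\rangle,\\
\langle|\omega-\omega_0|\rangle=\frac2\pi\int_0^\infty\frac{1-\Phi(t)\cos\omega_0t}{t^2}\,dt .
\end{gather*}
By (\ref{t2a}), the last average differs by at most $\gamma$ between $Z$ and the weighted transverse spectrum. With (\ref{t2b}) and $2\omega_1+4h=2\omega_2$ this proves (\ref{width}). In particular $\sum w_{\bf k}s_{\bf k}^2\le S^2$. Equation (\ref{lever}) is the triangle inequality in mean square, applied to $|\omega|$ and to the nearer of $\omega_1$ and $\omega_2$.

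Suppose that $C^T$ has no local maximum in $(\omega_2-y,\omega_2+y)$. Then the subset of this interval on which $C^T$ exceeds any given level consists of at most two intervals, each attached to an end. On such an interval of length $\ell$, the mean of $(\omega-\omega_2)^2$ is $y^2-y\ell+\ell^2/3\ge y^2/4$. At all other frequencies above $\omega_m$ we have $q\ge y^2$. Integrating over the level gives $s_{\bf k}^2\ge p_{\bf k}y^2/4$.

In the same way, the absence of a maximum within $y$ of $\omega_1$ gives $s_{\bf k}^2\ge(1-p_{\bf k})y^2/4$. If $y>\omega_1$, the spectrum, being even, is then non-decreasing on $[0,\omega_1+y)$, and the argument is unchanged. This proves the criterion for individual ${\bf k}$.

It remains to show that $p_{\bf k}$ does not merely alternate between 0 and 1. Put
$$
\lambda_{\bf k}=\omega_T^2({\bf k})-k^2v_0^2,\qquad\nu_{\bf k}=\omega_1^2+p_{\bf k}\Omega^2,\qquad Q(\lambda)=(\lambda-\omega_1^2)(\omega_2^2-\lambda).
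$$
By (\ref{t2b}) the weighted mean of $\lambda_{\bf k}$ is $\omega_E^2$. By (\ref{static}) its weighted variance is at most $\theta(M_4-\omega_E^4)$. Therefore
$$
\sum w_{\bf k}Q(\lambda_{\bf k})\ge Q(\omega_E^2)-\theta(M_4-\omega_E^4).
$$
The function $Q$ is negative outside $[\omega_1^2,\omega_2^2]$ and has $|Q'|\le\Omega^2$ inside. It follows that
$$
\Omega^4p_{\bf k}(1-p_{\bf k})=Q(\nu_{\bf k})\ge Q(\lambda_{\bf k})-\Omega^2|\lambda_{\bf k}-\nu_{\bf k}| .
$$
By (\ref{lever}), $|\lambda_{\bf k}-\nu_{\bf k}|\le k^2v_0^2+s_{\bf k}(2\omega_2+s_{\bf k})$, whose weighted mean is at most $2S(\omega_2+S)$. Hence $\sum w_{\bf k}p_{\bf k}(1-p_{\bf k})\ge\Pi$.

Since $p(1-p)\le1/4$, the wave vectors with $p_{\bf k}(1-p_{\bf k})\ge S/y$ have weight at least $4\Pi-4S/y$. Those with $s_{\bf k}^2\ge Sy/4$ have weight at most $4S/y$, by Markov's inequality. Every wave vector in the first set but not in the second meets the criterion. This gives (\ref{doublet}). $\square$
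\medskip

Equation (\ref{width}) accounts for the flatness. Apart from thermal terms, the dispersion and damping of the transverse branches together cannot exceed the width of the VACF peaks. Equation (\ref{lever}) shows that, for small $s_{\bf k}$, a change of $\omega_T({\bf k})$ transfers intensity between two fixed frequencies:
$$
p_{\bf k}\simeq\frac{\omega_T^2({\bf k})-\omega_1^2}{\omega_2^2-\omega_1^2}.
$$
For two sharp VACF lines with upper intensity $z$, the first term of $\Pi$ is $(1-\theta)z(1-z)$. As an illustration, take $n\sigma^3=0.7$, $g_m=3$ and $z=1/3$, and suppose $S$ is negligible. Then the bound (\ref{doublet}) exceeds $0.7$. Only about $0.4$ of the weight lies outside the second zone, so the doublet must occur inside it.

The thermal error can be estimated explicitly. The bound $\mu_1^2\le5v_0^2t^2$ always gives $\gamma\le8\kappa v_0/\pi$. Suppose further that $\mu_1^2(t)\le10(\xi^2+Dt)$ for $0\le t\le1/2\kappa^2D$, where $\xi$ is a cage amplitude and $D\le v_0/2\kappa$ is a diffusion constant. Then
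$$
\epsilon\le\min(2\kappa^2v_0^2t^2,\,4\kappa^2\xi^2)+\min(2,\,2\kappa^2v_0^2t^2,\,4\kappa^2Dt),
$$
and integration gives
\begin{equation}
\gamma\le\frac{8\kappa^2}\pi\left[\sqrt2\,v_0\xi+2D\left(1+\ln\frac{v_0}{2\kappa D}\right)\right].
\end{equation}
Along an isotherm $v_0$ is fixed, so at fixed $\kappa$ this bound decreases as cages tighten and diffusion slows. That is consistent with the clearer doublets reported under pressure \cite{Bry15,Wax23}.

Finally we consider liquid Si. Equation (\ref{static}), Theorem 1 and its Corollary need no excluded volume and apply to classical motion on a smooth Born--Oppenheimer surface. Theorems 2 and 3 treat the region where $g(r)$ is negligible as strictly forbidden. At 1150~K, $v_0=5.8$~\AA/ps. Taking $\sigma\approx2.1$~\AA, somewhat below the first peak of $g(r)$ at 2.44~\AA\ \cite{Dem20}, gives $\kappa v_0\approx25$~ps$^{-1}$. This is of the order of the vibrational frequencies themselves. The worst-case errors in (\ref{shape}) and (\ref{doublet}) are therefore too large to certify the doublet at this temperature without simulation. By contrast, (\ref{static}), (\ref{t2b}) and the cancellation of the interatomic moments contain no small parameter and can be tested directly. We have not performed such a test.

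\section{Conclusion}

We have derived the coincidence between the flat transverse branches and the peaks of the VACF spectrum, with explicit errors and for arbitrary many-body forces. The independence of thermal velocities limits the total interatomic contribution to the current spectra. Excluded volume cancels that contribution from the moments of a weighted transverse spectrum. When the two VACF peaks are narrow, the thermal error is small and $\theta<1$, two transverse maxima must occur at the same wave vector and near the same two frequencies.

Under these conditions the upper branch observed in Ref.~\cite{Dem20} requires neither an additional excitation nor a model of L-T coupling. It is the high-frequency part of single-particle motion seen in the transverse current, as suggested in Refs.~\cite{Wax23,Gua23}. Our results do not determine when $Z(\omega)$ itself has two peaks, and they allow, but do not prove, the absence of the upper peak in the first zone. Reducing the thermal errors enough to cover the broad spectra of Si at 1150~K remains open.

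\end{document}
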